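\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\point}[2]{\medskip\noindent #1.\ {\it #2}\ }

\begin{document}

\title{When the Continuous Spectrum Decides Integrability:\\
the Case of Nonlinear Schr\"odinger Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kevrekidis and Quintero proposed to detect integrability through
degeneracies of the ``phonon'' spectrum of a solitary wave under different
boundary conditions. For kinks, transparency to phonons is known not to imply
integrability. We prove that for lattice pulses the test is both necessary and
sufficient. We consider all equations
$i\dot u_n+g(|u_n|^2)(u_{n+1}+u_{n-1})+f(|u_n|^2)u_n=0$ with meromorphic $f$
and $g$, and show that if a single standing pulse passes the test, then the
equation is the Ablowitz-Ladik lattice. No smallness, symmetry or stability
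of the pulse is assumed. On a ring of $N$ sites, the phonon pairs are split
by an exponentially small amount in the integrable case, and by an amount of
order $1/N$ in every other case. The test is thereby established for the
Salerno family, and a short separate argument establishes it for the
Peyrard-Remoissenet family.
\end{abstract}

Integrable partial differential equations (PDEs) and differential difference
equations (DDEs) can be solved by inverse scattering once a Lax pair is known.
Deciding whether a given model has such a structure is a different matter.
The usual tests rely on higher symmetries \cite{Yam} or on the behavior of
solutions in the complex plane \cite{AHH}, and they serve mainly to rule
models out.

A test of another kind was proposed by Kevrekidis and Quintero \cite{KQ}. One
linearizes around a solitary wave in a large finite domain and compares the
phonon frequencies for several boundary conditions (BC). They found
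numerically, for a family of PDEs and a family of DDEs, that the periodic
eigenvalues become double at the integrable member. For the PDE, the fixed and
free eigenvalues also nearly coincide there. They attributed this to the
absence of reflection from the wave, and left a rigorous treatment open.

Koller, Hwang and Olshanii \cite{KHO} later verified in several examples that
integrable PDEs have reflectionless linearizations. They also observed that
the converse fails, because the kink of the non-integrable $\phi^4$ model is
reflectionless. Many other field theories can be reconstructed from
reflectionless potentials \cite{Rec}. On lattices, phonon scattering by pulses
has been studied with transfer matrices, perturbatively and numerically, and
perfect transmission has been found at particular wavenumbers \cite{LTK,FMF}.
To our knowledge, it has not been determined which lattices have a pulse that
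is transparent at {\it all} wavenumbers, even within the one parameter family
of \cite{KQ}.

In this work we prove the converse that fails for kinks, in a class of
lattices containing two arbitrary meromorphic functions. Our tool is the second, closed
scattering channel of a pulse. Analytic continuation exchanges it with the
open channel, and this makes the absence of reflection a very rigid property.

The DDEs that we consider are
\begin{equation}\label{dde}
i\dot u_n+g(|u_n|^2)(u_{n+1}+u_{n-1})+f(|u_n|^2)u_n=0,\qquad
f(0)=0,\quad g(0)=1,
\end{equation}
with $f(s)$, $g(s)$ real for real $s$ and analytic at $s=0$. The normalization
fixes the unit of time and the origin of frequency. The integrable
Ablowitz-Ladik (AL) lattice \cite{AL} is $f=0$, $g=1+\kappa s$ with
$\kappa\ne0$. The Salerno model \cite{Sal} studied in \cite{KQ} is
$f=2\epsilon s/C$, $g=1+(1-\epsilon)s/C$, where $C>0$ is the coupling. The
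cubic-quintic and saturable lattices are also included. The PDE of \cite{KQ}
is the Peyrard-Remoissenet (PR) model \cite{PR},
\begin{equation}\label{pr}
\phi_{tt}-\phi_{xx}=-V'(\phi),\qquad
V(\phi)=\frac{(1-r)^2(1-\cos\phi)}{1+r^2+2r\cos\phi},\qquad |r|<1 .
\end{equation}

By a {\it pulse} we mean a solution $u_n=e^{iEt}v_n$ of Eq.~(\ref{dde}) with
$|E|>2$ and a real profile $v\not\equiv0$ that tends to zero as
$n\to\pm\infty$. We require that $f$ and $g$ be continuously differentiable
near each $v_n^2$, and that $g(v_n^2)\neq0$, so that no site is uncoupled from
its neighbors. The substitution $u_n\to(-1)^nu_n^\star$ reverses the signs of
$f$ and $E$, so we may take $E=q+1/q$ with $0<q<1$. The profile obeys
\begin{equation}\label{stat}
v_{n+1}+v_{n-1}=F(v_n),\qquad F(v)=v\,\frac{E-f(v^2)}{g(v^2)} .
\end{equation}
Perturbing $v_n$ by $U_ne^{-i\omega t}+W_n^\star e^{i\omega^\star t}$, we find
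for $\Psi_n=(U_n,W_n)^T$ the linear problem
\begin{equation}\label{lin}
\Psi_{n+1}+\Psi_{n-1}=Q_n(\omega)\Psi_n,\qquad
Q_n(\omega)=p_n+\beta_n\sigma_1-\omega\alpha_n\sigma_3 ,
\end{equation}
\[
p_n+\beta_n=F'(v_n),\qquad p_n-\beta_n=F(v_n)/v_n,\qquad \alpha_n=1/g(v_n^2).
\]
Here $\sigma_1,\sigma_3$ are Pauli matrices, and $e_1,e_2$ will denote the
coordinate vectors. The matrix $Q_n$ is symmetric, and
$\sigma_1Q_n(\omega)\sigma_1=Q_n(-\omega)$. The phonon $e^{ikn}e_1$, $0<k<\pi$,
has frequency $\omega=E-2\cos k$. We call $R(k)$ its reflection coefficient
(see item 6 for the precise definition).

To perform the test, we restrict Eq.~(\ref{lin}), with the coefficients given
by the pulse of the infinite lattice, to a domain of length $N=2M$. The three
types of BC are
\[
\begin{array}{ll}
\text{periodic:}&\Psi_M=\Psi_{-M},\quad \Psi_{M-1}=\Psi_{-M-1};\\
\text{fixed:}&\Psi_{\pm M}=0;\\
\text{free (no-flux):}&\Psi_{\pm(M+1)}=\Psi_{\pm(M-1)}.
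\end{array}
\]
The {\it wavenumbers} of the finite problem are the $k$ with
$|{\rm Im}\,k|\le1/N$ for which $E-2\cos k$ is an eigenvalue, counted with
algebraic multiplicity. Our results are the following four statements, of which
the second is the main one.

\point{1}{What the test measures.}
For every pulse there is a finite set ${\cal N}$ such that, on each compact
interval $J\subset(0,\pi)\setminus{\cal N}$, the following alternative holds
as $N\to\infty$. If $R\equiv0$, the periodic wavenumbers are double and the
fixed and free wavenumbers coincide, up to errors exponentially small in $N$.
Otherwise $R$ has no zero in $J$, the periodic wavenumbers are simple, and the
distance from each to the nearest other one is
\begin{equation}\label{split}
\delta k=\frac2N\arcsin|R(k)|+O(N^{-2}).
\end{equation}
If $v_{-n}^2=v_n^2$, Eq.~(\ref{split}) also gives the distance from each fixed
wavenumber to the nearest free one. We say that the pulse {\it passes the test}
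if the periodic splitting is $o(1/N)$ throughout some such interval $J$, however short.

\point{2}{One pulse decides integrability.}
Let $f$ and $g$ be meromorphic in the complex plane, and let $v$ be any pulse
of Eq.~(\ref{dde}). The following are equivalent:
\begin{itemize}
\item[(a)] the pulse passes the test;
\item[(b)] $R(k)=0$ for infinitely many $k\in(0,\pi)$;
\item[(c)] $f\equiv0$ and $g(s)=1+\kappa s$ with $\kappa\ne0$, that is,
Eq.~(\ref{dde}) is the AL lattice.
\end{itemize}
In particular, a pulse of the Salerno model passes the test if and only if
$\epsilon=0$, whatever its frequency, its number of humps and the coupling.

\point{3}{A sum rule.}
Without the assumption of meromorphy, a pulse can pass the test only if $f$
and $g$ are algebraic functions near $s=0$ and
\begin{equation}\label{sum}
\prod_{n=-\infty}^{\infty}|g(v_n^2)|=q^{-\ell}
\qquad\text{for some integer }\ell\ge1 .
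\end{equation}
Hence no pulse passes the test when the nonlinearity is purely on-site
($g\equiv1$).

\point{4}{The PR model.}
The kink of Eq.~(\ref{pr}) is reflectionless, and passes the corresponding
test, if and only if $r=0$.

\medskip
We now give the proofs. Items 5 and 6 set up the scattering problem and prove
statement 1. Item 7 treats the AL lattice. Items 8--11 prove the converse and
the sum rule, and item 12 deals with the PDE. Meromorphy of $f$ and $g$ is used
only in item 11.

\point{5}{The Jost solutions and their poles.}
The origin is a hyperbolic fixed point of the analytic map defined by
Eq.~(\ref{stat}), with multipliers $q^{\pm1}$. By Poincar\'e's parametrization
of the stable manifold (see \cite{CFL}), there is a unique function
$P(y)=y+\cdots$, analytic at $0$, such that
\begin{equation}\label{poin}
P(qy)+P(y/q)=F(P(y)),
\end{equation}
and every decaying solution satisfies $v_n=P(A_\pm q^{\pm n})$ for large
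$\pm n$. By uniqueness $P$ is real and odd. The constants $A_\pm$ are real, and
they are nonzero because $v\not\equiv0$. On the tails, the coefficients of
Eq.~(\ref{lin}) are thus analytic functions of $x=y^2$:
\[
Q(x,\omega)=E-\omega\sigma_3+\sum_{i\ge1}Q^{(i)}(\omega)x^i ,
\]
with each $Q^{(i)}$ affine in $\omega$.

Put $\omega(z)=E-z-1/z$ and $x_n=A_+^2q^{2n}$. The sequence $z^nG(z,x_n)$, with
$G=\sum_{j\ge0}c_j(z)x^j$ and $c_0=e_1$, solves Eq.~(\ref{lin}) for large $n$
provided that
\begin{equation}\label{rec}
D(q^{2j}z,\omega(z))\,c_j=\sum_{i=1}^jQ^{(i)}(\omega(z))\,c_{j-i},\qquad
D(\zeta,\omega)=\zeta+\zeta^{-1}-E+\omega\sigma_3 .
\end{equation}
Superscripts $U,W$ will denote the two components. For $j\ge1$ and
$z=q^{-j}e^{i\vartheta}$, the diagonal entries of the matrix on the left are
\begin{equation}\label{den}
d_j^U=2i(q^j-q^{-j})\sin\vartheta,\qquad
d_j^W=2(q^j+q^{-j})\cos\vartheta-2E .
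\end{equation}
Since $E\le q^j+q^{-j}$, they vanish only for real $\vartheta$, that is,
{\it only on the circle} $|z|=q^{-j}$.

After multiplication by $z$, the matrices in Eq.~(\ref{rec}) are polynomial in
$z$, and the one on the left is invertible at $z=0$. On a bounded set of $z$
its inverse is $O(q^{2j})$ for large $j$. If $\varrho$ is less than the radius
of convergence of $Q$, this gives
$|c_j|\varrho^j\le\max_{i<j}|c_i|\varrho^i$ for large $j$. Hence $G$ is
analytic in $|x|<\varrho$ and meromorphic in $z\in\mathbb C$, with poles only on
the circles $|z|=q^{-j}$, $j\ge1$.

We define the Jost solutions $\Psi_n^\pm(z)=z^nG_n^\pm(z)$ by
\[
G_n^+(z)=G(z,x_n)\quad(n\gg0),\qquad
G_n^-(z)=G(1/z,A_-^2q^{-2n})\quad(n\ll0),
\]
and extend them to all $n$ by Eq.~(\ref{lin}). Thus $G_n^\pm\to e_1$ as
$n\to\pm\infty$. The recurrence $G^+_{n-1}=zQ_nG^+_n-z^2G^+_{n+1}$ has
polynomial coefficients, and at $z=0$ it reads
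$G^+_{n-1}=\alpha_n\sigma_3G_n^+$. From this and its mirror image, $G_n^+$ is
holomorphic for $|z|<1/q$, $G_n^-$ is holomorphic for $q<|z|\le\infty$, and
\begin{equation}\label{ends}
G_n^+(0)=e_1\prod_{m>n}\alpha_m,\qquad G_n^-(\infty)=e_1\prod_{m<n}\alpha_m .
\end{equation}

At $z=q$ we have $\omega=0$, and the equations for $U\pm W$ decouple. By
Eq.~(\ref{poin}) and its derivative, they are solved by $U-W=P(y)$ and
$U+W=yP'(y)$. The uniqueness of the series then gives
\begin{equation}\label{zero}
y\,G(q,y^2)=\tfrac12\big(yP'+P,\ yP'-P\big)^T .
\end{equation}
In particular, the component $U-W$ of $\Psi_n^+(q)$ equals $v_n/A_+$ for all $n$.

\point{6}{Scattering, and the proof of statement 1.}
The two channels have multipliers $z$ and $w$, where $z+1/z=E-\omega$ and
$w+1/w=E+\omega$. We therefore work on the curve
\[
\Gamma=\{(z,w):\ z+1/z+w+1/w=2E\}.
\]
It is a double cover of the punctured $z$ plane with four simple branch points,
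given by $z+1/z=2E\pm2$. Hence it is a {\it connected} Riemann surface. The sequences
\[
a_{\pm1}=\Psi^+(z^{\pm1}),\quad a_{\pm2}=\sigma_1\Psi^+(w^{\pm1}),\qquad
b_{\pm1}=\Psi^-(z^{\pm1}),\quad b_{\pm2}=\sigma_1\Psi^-(w^{\pm1})
\]
solve Eq.~(\ref{lin}) with the same $\omega$ and are meromorphic on $\Gamma$.
Since $Q_n$ is symmetric, the Wronskian
$\{\Phi,\Psi\}=\Phi_n^T\Psi_{n+1}-\Phi_{n+1}^T\Psi_n$ of two solutions does not
depend on $n$. Letting $n\to\pm\infty$, we get
\begin{equation}\label{wr}
\{a_1,a_{-1}\}=\{b_1,b_{-1}\}=\frac1z-z,\qquad
\{a_2,a_{-2}\}=\{b_2,b_{-2}\}=\frac1w-w .
\end{equation}
The Wronskian of $a_{\pm1}$ with $a_{\pm2}$ is $(z^{\pm1}w^{\pm1})^n$ times a
power series in $x_n$. It can be a nonzero constant only if $z^{\pm1}w^{\pm1}$
is an integer power of $q$. This fails at a generic point of $\Gamma$, so these
Wronskians vanish identically, for all choices of signs. The same holds for the
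$b$'s. In particular, each family is generically a basis of the
four-dimensional space of solutions.

Let ${\cal E}$ be the determinant of $(a_1,a_2,b_{-1},b_{-2})$, the Evans
function. At a zero of ${\cal E}$ with $|z|,|w|<1$ there is a nonzero solution
decaying exponentially at both ends. Then $\omega$ is an eigenvalue of a fixed
bounded operator on $\ell^2$, which is impossible for large $|\omega|$. Hence
${\cal E}\not\equiv0$.

The closed phonon band is the compact arc $z=e^{ik}$, $0\le k\le\pi$, $0<w<1$,
of $\Gamma$. We place in ${\cal N}$ the finitely many $k$ at which ${\cal E}=0$
or $w$ is an integer power of $q$. For other $k\in(0,\pi)$, and any incoming amplitudes
$\lambda_\pm$, there is exactly one solution of the form
\begin{equation}\label{scat}
\lambda_-b_1+\nu_-b_{-1}+\delta_-b_{-2}
=\nu_+a_1+\lambda_+a_{-1}+\delta_+a_2 .
\end{equation}
It defines the scattering matrix,
\[
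\begin{pmatrix}\nu_+\\ \nu_-\end{pmatrix}
=S\begin{pmatrix}\lambda_-\\ \lambda_+\end{pmatrix},\qquad
S=\begin{pmatrix}T&\tilde R\\ R&T\end{pmatrix}.
\]
The diagonal entries agree because the Wronskian of two such solutions is
constant, and $S$ is unitary because $\{\Psi^\star,\Psi\}$ is constant. The
function $R$ is meromorphic on $\Gamma$. So either it vanishes identically, or
it has finitely many zeros on the band, which we then add to ${\cal N}$.

What remains is the familiar quantization in a box, with the closed channel
taken into account. Expand $a_{-2}$ in the basis $(a_1,a_2,b_{-1},b_{-2})$ and
subtract its components along $a_1,a_2$. The result is a solution $\Phi^+$ that
behaves as $w^{-n}e_2$ at $+\infty$ and is bounded at $-\infty$. Similarly,
$b_2$ yields a solution $\Phi^-$ that behaves as $w^ne_2$ at $-\infty$ and is
bounded at $+\infty$. The solutions (\ref{scat}) together with $w^M\Phi^\pm$
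give a basis, analytic in $k$ near $J$. The wavenumbers are the zeros of the
$4\times4$ determinant obtained by applying the BC to this basis.

Let $|{\rm Im}\,k|\le1/N$. At the ends of the domain, the $W$ components of the
solutions (\ref{scat}) and the $U$ components of $w^M\Phi^\pm$ are
$O(e^{-\eta N})$ for some $\eta>0$. Up to such errors the determinant is
therefore block diagonal. The $W$ block has determinant $w-1/w$, $1$ or
$(w-1/w)^2$ for periodic, fixed or free BC, respectively. In the $U$ block we
insert $U_n=\nu_+z^n+\lambda_+z^{-n}$ on the right and
$U_n=\lambda_-z^n+\nu_-z^{-n}$ on the left. Up to a factor bounded away from
zero, the whole determinant is then
\begin{equation}\label{quant}
\det\big(1-e^{ikN}\Sigma S(k)\big)+O(e^{-\eta N}),
\end{equation}
with $\Sigma=1$, $-\sigma_1$ or $\sigma_1$, respectively.

In each case covered by statement 1, $\Sigma S$ has eigenvalues
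$e^{i\theta_{1,2}(k)}$ that are analytic near $J$ and of modulus one on $J$.
They are as follows.
\begin{itemize}
\item If $R\equiv0$, they are $T,T$ for periodic BC, and $T,-T$ for both fixed
and free BC.
\item If $R\ne0$ on $J$, the periodic ones are $T\pm(R\tilde R)^{1/2}$. They
are $2|R|$ apart, so the angle between them is $2\arcsin|R|$.
\item If $v_{-n}^2=v_n^2$, then $\tilde R=R$. The free eigenvalues are $R\pm T$
and the fixed ones are $-R\pm T$. Each fixed one makes the angles $\pi$ and
$2\arcsin|R|$ with the two free ones.
\end{itemize}
The main term of Eq.~(\ref{quant}) vanishes at the real points where
$Nk+\theta_{1,2}(k)\in2\pi\mathbb Z$. Outside the discs of radius
$e^{-\eta N/4}$ around them it exceeds the error. By Rouch\'e's theorem, these
points give the wavenumbers, with multiplicity, to exponential accuracy. This
proves statement 1. It also shows that each of (a) and (b) is equivalent to
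$R\equiv0$.

\point{7}{The AL pulses are reflectionless.}
This is known from the inverse scattering theory of the AL lattice
\cite{AL,KK}, but we need the explicit solution. Set
\[
\mu=(q^{-1}-q)^2,\qquad \xi=\frac{\kappa x}{\mu},\qquad
B(z)=\frac{z-q}{1-qz},\qquad \Delta=1+EB+B^2 .
\]
Substitution in Eq.~(\ref{poin}) shows that
\begin{equation}\label{mcm}
F(v)=\frac{Ev}{1+\kappa v^2}\qquad\text{corresponds to}\qquad
P(y)=\frac{y}{1+\kappa y^2/\mu}.
\end{equation}
For this $F$, the recurrence (\ref{stat}) extends the formula
$v_n=P(A_+q^n)$ to all $n$. For the AL lattice, moreover,
\[
\alpha=\alpha_{AL}=\frac{(1+\xi)^2}{(1+q^2\xi)(1+q^{-2}\xi)},\qquad
F/v=E\alpha,\qquad F'=E\alpha(2\alpha-1).
\]
We claim that
\begin{equation}\label{gal}
G_{AL}(z,x)=\frac{1}{(1+\xi)^2}
\begin{pmatrix}1-EB\xi+B^2\xi^2\\ -\Delta\,\xi\end{pmatrix}.
\end{equation}
The sum and the difference of its components are $X=H(\xi)/(1+\xi)^2$ and
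$Y=(1+B^2\xi)/(1+\xi)$, where $H=(1-\xi)(1-B^2\xi)-2EB\xi$. With
${\cal S}X(\xi)=zX(q^2\xi)+z^{-1}X(q^{-2}\xi)$, we must check that
\[
EY-\alpha^{-1}{\cal S}Y-\omega X=0,\qquad
E(2\alpha-1)X-\alpha^{-1}{\cal S}X-\omega Y=0 .
\]
From $z=(B+q)/(1+qB)$ we have
\[
\omega=\mu B/\Delta,\quad H(-1)=2\Delta,\quad
H(-q^{-2})=Ez\Delta/q^2,\quad H(-q^2)=Eq^2\Delta/z .
\]
Multiply both left-hand sides by $(1+\xi)^2$. By these identities the poles at
$\xi=-q^{\pm2}$ cancel, and the resulting polynomials, of degree at most two,
vanish at $\xi=-1$. Their constant and quadratic coefficients are multiples of
$E-z-1/z-\omega=0$. Hence both vanish, which proves Eq.~(\ref{gal}). Since
$G_{AL}\to B^2e_1$ as $\xi\to\infty$, there is no reflected wave, and (c)
implies (b).

\point{8}{Without reflection, the channels do not mix.}
From now on we assume $R\equiv0$. At a generic point of $\Gamma$ we have
${\cal E}\ne0$, so the plane spanned by $a_1,a_2$ has a unique basis of the form
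\[
b_1+\rho_{11}b_{-1}+\rho_{12}b_{-2},\qquad
b_2+\rho_{21}b_{-1}+\rho_{22}b_{-2},
\]
with coefficients meromorphic on $\Gamma$. By Eq.~(\ref{scat}), $\rho_{11}=R$
on the band, so $\rho_{11}=0$ on all of $\Gamma$. The exchange
$z\leftrightarrow w$, combined with $\sigma_1$, exchanges the indices $1$ and
$2$. Thus $\rho_{22}(z,w)=\rho_{11}(w,z)=0$. Write $\rho=\rho_{12}$. The
relation $\{a_1,a_2\}=0$ and Eq.~(\ref{wr}) give $\rho_{21}=\chi\rho$, where
$\chi=(w^{-1}-w)/(z^{-1}-z)$.

Now use the symmetry $w\to1/w$, which exchanges the indices $\pm2$ and reverses
the sign of $\chi$. With $\tilde\rho(z,w)=\rho(z,1/w)$, we obtain
\begin{align*}
{\rm span}(a_1,a_2)&={\rm span}(b_1+\rho b_{-2},\ b_2+\chi\rho\, b_{-1}),\\
{\rm span}(a_1,a_{-2})&={\rm span}(b_1+\tilde\rho b_{2},\ b_{-2}-\chi\tilde\rho\, b_{-1}).
\end{align*}
The solution $a_1$ lies in both planes. Let $\tau$ be its coefficient along
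$b_1$. The first plane shows that its coefficient along $b_{-2}$ is $\tau\rho$,
and the second that its coefficient along $b_2$ is $\tau\tilde\rho$. Its
coefficient along $b_{-1}$ is then $\tau\chi\rho\tilde\rho$ according to the
first plane, and $-\tau\chi\rho\tilde\rho$ according to the second. As
$a_1\ne0$, we have $\tau\not\equiv0$, and so $\rho\tilde\rho\equiv0$. Since
$\Gamma$ is connected, one factor vanishes identically, and then so does the
other. We conclude that $a_1=\tau b_1$, that is,
\begin{equation}\label{diag}
G_n^+(z)=\tau(z)\,G_n^-(z),\qquad \tau(z)\tau(1/z)=1 .
\end{equation}
The second relation follows from Eq.~(\ref{wr}).

\point{9}{The function $\tau$ is a finite Blaschke product.}
Evaluating $\{a_1,b_{-1}\}$, we find
\[
(1-z^2)\tau(z)=G_n^+(z)^TG_{n+1}^-(1/z)-z^2G_{n+1}^+(z)^TG_n^-(1/z).
\]
Hence $\tau$ is holomorphic in the unit disc, and
$\tau(0)=\prod_m\alpha_m\neq0$ by Eq.~(\ref{ends}). Since the coefficients are
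real, $\tau(z^\star)=\tau(z)^\star$, and Eq.~(\ref{diag}) gives $|\tau|=1$ on
the unit circle. In particular $\tau$ has no poles there, and it is a finite
Blaschke product.

Now $G_n^+$ is holomorphic for $|z|<1/q$, and $G_n^-$ for $q<|z|\le\infty$. By
Eq.~(\ref{diag}), $G_n^+$ is therefore {\it rational} in $z$, its poles are
among those of $\tau$ and of no higher order, and
\begin{equation}\label{inf}
G_n^+(\infty)=e_1\prod_{m\ge n}\alpha_m^{-1}.
\end{equation}
Conversely, every pole of $\tau$ is a pole of $G_n^+$ for $n\ll0$, because
$G_n^-\to e_1$. So the poles of $\tau$ lie on the circles $|z|=q^{-j}$.

There is at least one pole. Otherwise $G_n^+$ would be independent of $z$, and
Eqs.~(\ref{zero}) and (\ref{inf}) would give
$v_n=A_+q^n\prod_{m\ge n}\alpha_m^{-1}$, which is unbounded as $n\to-\infty$.
Since $|\tau(0)|^{-1}$ is the product of the moduli of the poles, counted with
multiplicity, the sum rule (\ref{sum}) follows.

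These properties pass from the points $x_n$ to all small $x$. Indeed, let
$\Pi(z)$ be the denominator of $\tau$. The statement that $\Pi(z)G(z,x)$ is a
polynomial in $z$ of degree at most $\deg\Pi$ is a Lagrange interpolation
identity, analytic in $x$. It holds at the points $x_n\to0$, and so it holds
identically. In the same way, Eqs.~(\ref{ends}) and (\ref{inf}) give an
analytic function $\gamma$, with $\gamma(0)=1$, such that
\begin{equation}\label{gam}
G(\infty,x)=\gamma(x)e_1,\qquad G^U(0,x)\,\gamma(q^2x)=1,\qquad
\alpha(x)=\frac{\gamma(q^2x)}{\gamma(x)} .
\end{equation}

\point{10}{The profile $P$ is rational.}
For scalar potentials given by exponential series, the residues of a Jost
solution are again Jost solutions \cite{Gas}. The analog that we need is that,
for each $j\ge1$,
\begin{equation}\label{res}
G(z,x)-x^jK_j(z)\,G(q^{2j}z,x)\ \text{ is holomorphic near }|z|=q^{-j},
\qquad K_j=c_j^U+c_j^W\sigma_1 .
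\end{equation}
To prove it, put $\zeta=q^{2j}z$. Near this circle $|\zeta|<1$, so all
$c_m(\zeta)$ are holomorphic. The $c_i(z)$ with $i<j$ are holomorphic as well,
and by Eq.~(\ref{rec}) so are $d_j^Uc_j^U$ and $d_j^Wc_j^W$.

The vectors $c_m(\zeta)$ and $\sigma_1c_m(\zeta)$ obey the recursion
(\ref{rec}) at $\zeta$, with the frequencies $\omega(\zeta)$ and
$-\omega(\zeta)$, respectively. That recursion is affine in the frequency, and
\[
\omega(\zeta)-\omega(z)=-d_j^U(z),\qquad -\omega(\zeta)-\omega(z)=d_j^W(z).
\]
Hence $K_j(z)c_m(\zeta)$ obeys it with the frequency $\omega(z)$, up to
holomorphic terms. Let $h_l$ be the coefficient of $x^l$ in Eq.~(\ref{res}).
Then $h_l=c_l$ is holomorphic for $l<j$, we have $h_j=0$, and for $l>j$
\[
D(q^{2l}z,\omega(z))\,h_l=\sum_{i=1}^lQ^{(i)}(\omega(z))\,h_{l-i}
+\text{holomorphic terms}.
\]
The matrix on the left is invertible near the circle, by Eq.~(\ref{den}). By
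induction every $h_l$ is holomorphic there, which proves Eq.~(\ref{res}).

The partial fraction expansion of $G$ in $z$ is consequently
\begin{equation}\label{pf}
G(z,x)=\gamma(x)e_1+\sum_{z_0}x^j\,{\rm PP}_{z_0}\big[K_j(z)G(q^{2j}z,x)\big].
\end{equation}
Here ${\rm PP}$ denotes the principal part, the finite sum runs over the poles
of $\tau$, and $j$ is defined by $|z_0|=q^{-j}$. By Eq.~(\ref{den}), the pole of
$K_j$ at $z_0$ has order at most two. The sum therefore involves only the
values of $G$ and $\partial_zG$ at the points $q^{2j}z_0$. Collect these in a
vector $Z(x)$, and evaluate Eq.~(\ref{pf}) and its derivative at the same
points. The result is a finite linear system
\[
Z(x)=\gamma(x)Z_0+{\cal K}(x)Z(x),
\]
where $Z_0$ is constant and ${\cal K}$ is a matrix polynomial with
${\cal K}(0)=0$. It is uniquely solvable for small $x$, and so
{\it $G(z,x)/\gamma(x)$ is rational in $x$}.

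To remove the unknown factor $\gamma$ we use the zero modes. By
Eq.~(\ref{zero}), both $P(y)/\gamma(y^2)$ and $P'(y)/\gamma(y^2)$ are rational,
and therefore so is $h=P'/P$. By Eq.~(\ref{gam}),
$\gamma(x)\gamma(q^2x)=\gamma(x)/G^U(0,x)$ is rational, and therefore so is
$P(y)P(qy)$. Its logarithmic derivative
\[
h(y)+q\,h(qy)
\]
thus vanishes at infinity and has only simple poles with integer residues.

The function $h$ has the same two properties. Its polynomial part vanishes,
because the coefficient of $y^m$ in it is multiplied by $1+q^{m+1}\neq0$ in the
sum. At the origin, $h=1/y+O(y)$. Suppose that some nonzero pole of $h$ is
multiple or has a non-integer residue, and take such a pole $y_0$ of least
modulus. Then $q\,h(qy)$ has at $y_0$ at most a simple pole with integer
residue, and the sum does not have the stated form. This is a contradiction.
Integrating $h$, we find that $P$ is rational.

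It follows that $\gamma$ and $\alpha$ are rational. Then $P^2$,
$g(P^2)=1/\alpha$ and, by Eq.~(\ref{poin}), $f(P^2)=E-F(P)/(\alpha P)$ are all
rational in $y$. Thus $f$ and $g$ are algebraic near $0$, and the proof of
statement 3 is complete.

\point{11}{Identification of the lattice.}
Let $f$ and $g$ now be meromorphic. Then $F$ is meromorphic, and
Eq.~(\ref{poin}) continues to the whole $y$ plane away from the poles of $P$.
For generic $v$, the value $F(v)$ is the average of the rational function
$P(qy)+P(y/q)$ over the roots of $P(y)=v$. This average is symmetric in the
roots, so $F$ is rational. We compare degrees in Eq.~(\ref{poin}), which is the
rational version of an argument of \cite{AHH}:
\[
\deg F\,\deg P\le2\deg P .
\]
So $\deg F\le2$. Since $F$ is odd and $F'(0)=E$, it has the form (\ref{mcm}).
Moreover $\kappa\ne0$, for otherwise $v_n=A_+q^n$ for all $n$. The pulse
therefore has the AL profile.

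This does not yet identify the dynamics. For example, the saturable lattice
$g=1$, $f=Es/(1+s)$ has the same $F$ \cite{KRSS}. It remains to determine
$\alpha$, and we first show that $F$ alone determines $\tau$.

We have $\beta=-E\kappa x+O(x^2)$. Equation (\ref{rec}) then gives
$c_1^W=-\kappa qz/(1-qz)^2$, whereas $c_1^U$ has at most a simple pole at
$z=1/q$. By Eq.~(\ref{res}),
\[
\lim_{z\to1/q}(1-qz)^2\,\Psi_n^+(z)=-\kappa A_+^2\,\sigma_1\Psi_n^+(q)
\]
for large $n$, and hence for all $n$ by Eq.~(\ref{lin}). As $v_n=P(A_+q^n)$ for
all $n$, Eq.~(\ref{zero}) gives $\Psi_n^+(q)$ on the whole lattice. Its second
component is $-q^n\xi_n/(1+\xi_n)^2$, with $\xi_n=\kappa x_n/\mu$. Taking first
components and using Eq.~(\ref{diag}), we obtain
\[
\lim_{z\to1/q}(1-qz)^2\,\tau(z)\;e_1^TG_n^-(z)=\frac{\mu\,\xi_n^2}{(1+\xi_n)^2}.
\]
As $n\to-\infty$, $G_n^-(1/q)\to e_1$ and $|\xi_n|\to\infty$. Therefore
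\[
\lim_{z\to1/q}(1-qz)^2\tau(z)=\mu=\lim_{z\to1/q}(1-qz)^2B(z)^2 .
\]
So $\tau/B^2$ is a finite Blaschke product that equals $1$ at $z=1/q$. By
Eq.~(\ref{diag}) it also equals $1$ at the interior point $z=q$. The maximum
principle gives $\tau=B^2$. By item 9, the only pole of $G$ is $z=1/q$.

Suppose finally that $\alpha-\alpha_{AL}=\delta\,x^j+O(x^{j+1})$, with
$\delta\ne0$ and $j\ge1$. The coefficients $p$ and $\beta$ are those of the AL
lattice, so Eq.~(\ref{rec}) gives
\[
c_j-c_{j,AL}=-\frac{\delta\,\omega(z)}{d_j^U(z)}\,e_1 .
\]
This has a pole at $z=-q^{-j}$, where $d_j^U=0$ and $\omega=E+q^j+q^{-j}\ne0$.
But neither $G$ nor the function (\ref{gal}) has a pole there. Hence
$\alpha=\alpha_{AL}$, that is, $g(s)=1+\kappa s$. Equations (\ref{stat}) and
(\ref{mcm}) then give $f=0$. Thus (b) implies (c), and statement 2 is proved.

\point{12}{The proof of statement 4.}
Let $\phi_0$ be the kink, centered at $x=0$, and let $m=(1-r)/(1+r)$. The
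linearization is a scalar Schr\"odinger operator with the even, exponentially
decaying potential $V''(\phi_0)-m^2$. Its scattering matrix is analytic for
$k>0$. The matching of item 6 applies without the closed channel, with $N$
replaced by the length of the domain (and $\Sigma=-1$ for antiperiodic BC).
Hence the kink passes the test exactly when it is reflectionless. This is so
for $r=0$, where the potential is $-2\,{\rm sech}^2x$.

For the converse we use the classical fact that the bound states of an
exponentially decaying reflectionless potential are quotients of finite sums of
exponentials \cite{KM}. The zero mode $u=\phi_0'/2$ is then a nonconstant
meromorphic function of $x$. With $\psi=\tan(\phi_0/2)$, the relation
$\phi_0'^2=2V$ gives $u^2=m^2\psi^2/(1+m^2\psi^2)$, and $\psi'=(1+\psi^2)u$.
Eliminating $\psi$, we get
\[
m^2u'^2=u^2(1-u^2)\big[m^2+(1-m^2)u^2\big]^2 .
\]
For $r\ne0$ the right-hand side has degree $8$ in $u$, so the Nevanlinna
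characteristics satisfy ${\cal T}(u')=4{\cal T}(u)+O(1)$. But every nonconstant
meromorphic function satisfies ${\cal T}(u')\le(2+o(1)){\cal T}(u)$ outside a
set of radii of finite measure \cite{Hay}. Hence $r=0$.

\medskip
In conclusion, the boundary condition test of \cite{KQ} singles out exactly the
integrable member of each of the two families for which it was proposed. For
the lattices (\ref{dde}) with meromorphic nonlinearities it is a complete
criterion for the AL lattice: the phonons of one pulse, in an arbitrarily short
range of wavenumbers, decide whether both nonlinear functions have the AL form.
Some analyticity is indispensable here. A smooth change of $f$ supported away
from the values $v_n^2$ affects neither the pulse nor its linearization. For
nonlinearities that are analytic but not meromorphic, statement 3 leaves only
algebraic functions obeying the sum rule (\ref{sum}), and we have not decided
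whether any of them admits a reflectionless pulse. It would also be of interest
to extend the argument to dark solitons and to couplings of longer range.

\begin{thebibliography}{99}
\bibitem{Yam} R. Yamilov, J. Phys. A {\bf 39}, R541 (2006).
\bibitem{AHH} M. J. Ablowitz, R. Halburd and B. Herbst, Nonlinearity {\bf 13},
889 (2000).
\bibitem{KQ} P. G. Kevrekidis and N. R. Quintero, {\it Using the continuous
spectrum to ``feel'' integrability: the effect of boundary conditions},
arXiv:nlin/0212035 (2002).
\bibitem{KHO} A. Koller, Z. Hwang and M. Olshanii, J. Phys. A {\bf 48}, 075203
(2015); arXiv:1306.0300.
\bibitem{Rec} S. E. Trullinger and R. J. Flesch, J. Math. Phys. {\bf 28}, 1683
(1987); M. Bordag and A. Yurov, arXiv:hep-th/0206199; M. Olshanii and
D. Boodhoo, arXiv:2407.05215.
\bibitem{LTK} S. Lee, J. J.-L. Ting and S. Kim, {\it Phonon scattering by
breathers in the discrete nonlinear Schr\"odinger equation},
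arXiv:solv-int/9806007.
\bibitem{FMF} S. Flach, A. E. Miroshnichenko and M. V. Fistul, Chaos {\bf 13},
596 (2003); arXiv:cond-mat/0209427.
\bibitem{AL} M. J. Ablowitz and J. F. Ladik, J. Math. Phys. {\bf 16}, 598
(1975); {\bf 17}, 1011 (1976).
\bibitem{Sal} M. Salerno, Phys. Rev. A {\bf 46}, 6856 (1992).
\bibitem{PR} M. Peyrard and M. Remoissenet, Phys. Rev. B {\bf 26}, 2886 (1982).
\bibitem{CFL} X. Cabr\'e, E. Fontich and R. de la Llave, Indiana Univ. Math. J.
{\bf 52}, 283 (2003).
\bibitem{KK} T. Kapitula and P. Kevrekidis, Nonlinearity {\bf 14}, 533 (2001).
\bibitem{Gas} M. G. Gasymov, Funct. Anal. Appl. {\bf 14}, 11 (1980).
\bibitem{KRSS} A. Khare, K. \O. Rasmussen, M. R. Samuelsen and A. Saxena,
J. Phys. A {\bf 38}, 807 (2005).
\bibitem{KM} I. Kay and H. E. Moses, J. Appl. Phys. {\bf 27}, 1503 (1956);
P. Deift and E. Trubowitz, Comm. Pure Appl. Math. {\bf 32}, 121 (1979).
\bibitem{Hay} W. K. Hayman, {\it Meromorphic Functions} (Clarendon Press,
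Oxford, 1964), Chap.~3.
\end{thebibliography}

\end{document}
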